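\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\sH{{\mathsf H}}
\def\sP{{\mathsf P}}
\def\sQ{{\mathsf Q}}
\def\CE{{\mathcal E}}
\def\CL{{\mathcal L}}
\def\CV{{\mathcal V}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\one{{\mathbf 1}}

\begin{document}

\title[Positivity of the Poisson kernel for Hahn polynomials]
{The range of positivity of the Poisson kernel for Hahn polynomials of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hahn polynomials, several variables, Poisson kernels, disk polynomials, Lancaster problem}
\subjclass[2020]{33C50, 33C45, 42C10}

\begin{abstract}
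The Poisson kernel of the Hahn polynomials of $d$ variables is known to be nonnegative for
$0\le r\le 1$. It is shown that the exact range is $-s_N\le r\le 1$, where $s_N$ is the least
positive zero of an explicit ${}_4F_3$ polynomial. This holds for all parameters if $d=1$, and for all
parameters outside a bounded set if $d\ge2$, in particular whenever at most one of them is negative.
Examples show that the exceptional set cannot be removed. For $d=1$ and nonnegative parameters, all
sequences that give nonnegative Hahn kernels for every $N$ are determined.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $d$ and $N$ and a vector $\k\in(-1,\infty)^{d+1}$, and put
$\l:=\k_1+\cdots+\k_{d+1}+d+1$. The Hahn polynomials of $d$ variables are orthogonal on
$\ZZ_N^{d+1}:=\{x\in\NN_0^{d+1}: x_1+\cdots+x_{d+1}=N\}$ for the inner product
\begin{equation}\label{eq:ip}
 \la f,g\ra:=\frac{N!}{(\l)_N}\sum_{x\in\ZZ_N^{d+1}}f(x)g(x)\sH_{\k,N}(x),\qquad
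 \sH_{\k,N}(x):=\prod_{i=1}^{d+1}\frac{(\k_i+1)_{x_i}}{x_i!},
\end{equation}
which satisfies $\la1,1\ra=1$. For $0\le n\le N$, let $\CV_n^d$ be the space of orthogonal polynomials
of degree $n$ and let $\sP_n(x,y)$ be its reproducing kernel. Our subject is the Poisson kernel
$$
 \Phi_r(x,y):=\sum_{n=0}^N\sP_n(x,y)\,r^n .
$$
We write $\Phi_r\ge0$ if it is nonnegative for all $x,y\in\ZZ_N^{d+1}$. This means that $r^n$ is a sequence
of canonical correlations, in the sense of Lancaster, for the Dirichlet multinomial distribution.

A closed formula for $\sP_n$ was found by Griffiths and Span\`o \cite{GS} and by Xu \cite{X}, who
deduced from it that $\Phi_r\ge0$ for $0\le r\le1$ \cite[Theorem 4.6]{X}, and likewise for the
Krawtchouk polynomials. For the latter, which are orthogonal for a multinomial distribution with
probabilities $p_i$, Diaconis and Griffiths \cite[Theorem 1]{DG} extended the range to
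$-p_{\min}/(1-p_{\min})\le r\le1$. Their proof builds the kernel from $N$ independent trials, a structure
that the Hahn weight does not have. Related results in one variable, for the $q$-Racah polynomials, are in
\cite{GR}, and it is observed in \cite{IX} that positivity is lost for negative integer parameters. We know of no
earlier determination of the range of $r$ for the Hahn polynomials, even for $d=1$.

In this paper we determine that range. Let
\begin{equation}\label{eq:bc}
 b:=\min_i\k_i+1,\qquad c:=\l-b,
\end{equation}
and let $s_N$ be the least positive zero of the polynomial
\begin{equation}\label{eq:V}
 V(s):={}_4F_3\left(\begin{matrix}\l-1,\ \frac{\l+1}2,\ c,\ -N\\[2pt] \frac{\l-1}2,\ b,\ \l+N\end{matrix};s\right),
\end{equation}
understood as a limit if $\l=1$. The number $V(-r)$ is the value of $\Phi_r$ on the diagonal at a vertex of
the simplex. Our main result, Theorem \ref{thm:main}, states that
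\begin{equation}\label{eq:main}
 \Phi_r\ge0\quad\hbox{if and only if}\quad -s_N\le r\le1,
\end{equation}
provided that $d=1$, or $N\le2$, or at most one $\k_i$ is negative, or $\l\ge50$. In contrast to the Krawtchouk
case, the endpoint depends on $N$. Its limit as $N\to\infty$ is given by the first zero of a ${}_2F_1$.

One would like \eqref{eq:main} to hold with no condition at all. This is false: for each $d\ge2$ and $N\ge3$
it fails when the $\k_i$ are equal and close to $-1$. In the bounded set of parameters that our theorem leaves out, we
prove positivity on an explicit negative interval independent of $N$, but we do not find the exact range.
The constant $50$ comes from our estimates and is not claimed to be optimal.

More generally, one may replace $r^n$ by an arbitrary sequence. Griffiths and Span\`o \cite[(P2)]{GS} asked when
the sequences that give nonnegative kernels are the same for the Hahn and the Jacobi polynomials. For $d=1$ and
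$\k_1,\k_2\ge0$ we show that the sequences that work for every $N$ are exactly those of the Jacobi polynomials.
The corresponding statement is false for $d=2$ and $\k=0$.

The next section collects what we need on reproducing kernels and disk polynomials. The kernel at a vertex is
studied in Section 3. The main theorem and the counterexamples are in Section 4, and general sequences are
treated in Section 5.

\section{Hahn polynomials and disk polynomials}

\subsection{Notations}
For $x,\g\in\NN_0^{d+1}$ we use $|\g|=\sum\g_i$, $\g!=\prod\g_i!$, $(x)_\g=\prod(x_i)_{\g_i}$ and
$\binom x\g=\prod\binom{x_i}{\g_i}$. The $e_i$ are the coordinate vectors and $\one=\sum e_i$. After a permutation of
the coordinates we may and do assume that $\k_{d+1}$ is the smallest $\k_i$. Thus $b=\k_{d+1}+1$ and $c\ge b>0$.
The corresponding vertex is $v:=Ne_{d+1}$. We also set
$$
 M:=N+\frac{\l-1}2,\qquad \pi_0:=1,\qquad
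 \pi_n:=\frac{(-N)_n(\l)_{n-1}(\l+2n-1)}{n!\,(\l+N)_n},\quad n\ge1,
$$
so that $V(s)=\sum_{n=0}^N\pi_n\frac{(c)_n}{(b)_n}s^n$.

\subsection{Reproducing kernels}
The closed formula of \cite[Proposition 3.5]{GS} and \cite[Theorem 4.4]{X} is
\begin{equation}\label{eq:closed}
 \sP_n(x,y)=\pi_n\sum_{j=0}^n\frac{(-n)_j(n+\l-1)_j}{(-N)_j^2}\,\CE_j(x,y),\quad
 \CE_j(x,y):=\sum_{|\g|=j}\frac{(-x)_\g(-y)_\g}{(\k+\one)_\g\,\g!}.
\end{equation}
For $x,y\in\ZZ_N^{d+1}$ define a linear functional on polynomials in $\xi$ of degree at most $N$ by
$$
 \CL_{x,y}(\xi^j):=q_j(x,y):=\frac{j!\,(b)_j}{(-N)_j^2}\,\CE_j(x,y),\qquad 0\le j\le N.
$$
Then $q_0=1$, $q_j\ge0$ and $q_j(v,v)=1$, and \eqref{eq:closed} becomes
\begin{equation}\label{eq:PL}
 \sP_n(x,y)=\pi_n\,\CL_{x,y}(J_n),\qquad J_n(\xi):={}_2F_1(-n,n+\l-1;b;\xi).
\end{equation}

The $q_j$ are consistent under sampling without replacement, a point of view taken from \cite{GS,DG}.
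For $0\le j\le m\le N$,
\begin{equation}\label{eq:sample}
 q_j(x,y)=\binom Nm^{-2}\sum_{x',y'\in\ZZ_m^{d+1}}\binom x{x'}\binom y{y'}\,q_j(x',y'),
\end{equation}
where $q_j(x',y')$ is defined with $m$ in place of $N$. Indeed, if $|\g|=j$, then
$\binom Nm^{-1}\sum_{|x'|=m}\binom x{x'}(-x')_\g=(-x)_\g(-m)_j/(-N)_j$. Hence a linear inequality among
$q_0,\dots,q_m$ that holds for $N=m$ holds for all $N\ge m$.

\begin{lem}\label{lem:q}
Let $\delta:=1-q_1(x,y)$ and $1\le j\le N$. Then $\delta\ge0$ and $1-q_j\le j\delta$. If $b\le1$, then also
$$
 q_j\le b^{1-j}\qquad\hbox{and}\qquad q_j-1\le j(b^{1-j}-1)\delta .
$$
\end{lem}

\begin{proof}
By \eqref{eq:sample} we may take $N=j$. With $a_i=\k_i+1\ge b$, we then have
$$
 \delta=1-\frac1{j^2}\sum_i\frac b{a_i}x_iy_i\ge0,\qquad
 q_j=\frac{(b)_j\,x!}{j!\,(\k+\one)_x}\ \hbox{ if $x=y$},\qquad q_j=0\ \hbox{ if $x\ne y$}.
$$
If $x=y=je_i$, then $\delta=1-b/a_i$ and $(1-\delta)^j\le q_j=(b)_j/(a_i)_j\le1$, which gives all the claims.
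In every other case $\sum x_iy_i\le j(j-1)$, so that $j\delta\ge1\ge1-q_j$. If $b\le1$, then $(b)_j\le b\,j!$ and
$(\k+\one)_x\ge b^jx!$. Thus $q_j\le b^{1-j}$, and the last inequality follows from $j\delta\ge1$.
\end{proof}

\subsection{Disk polynomials}
For $\a>-1$ and $m,n\in\NN_0$ the disk polynomials are
$$
 R_{m,n}^\a(z):=z^m\bar z^n\,{}_2F_1(-m,-n;\a+1;1-|z|^{-2}).
$$
We have $\overline{R^\a_{m,n}}=R^\a_{n,m}$, and for $m\ge n$ the polynomial $R^\a_{m,n}$ is a positive multiple of
$z^{m-n}P_n^{(\a,m-n)}(2|z|^2-1)$. They are mutually orthogonal for the probability measure $\mu_\a$ on the unit
disk with density $\frac{\a+1}\pi(1-|z|^2)^\a$. Let $\mathcal C_\a$ be the cone of their finite linear combinations
with nonnegative coefficients. We use three facts.
\begin{enumerate}
\item[(D1)] If $f,g\in\mathcal C_\a$, then $\int fg\,d\mu_\a\ge0$. This follows from orthogonality.
\item[(D2)] If $\a\ge\a'>-1$, then $\mathcal C_\a\subset\mathcal C_{\a'}$. This holds because $P_n^{(\a,\beta)}$ is a
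nonnegative combination of the $P_k^{(\a',\beta)}$; see \cite[Section 7.1]{AAR}.
\item[(D3)] If $\a\ge0$, then $\mathcal C_\a$ is closed under multiplication. This is Koornwinder's theorem on
the linearization coefficients of the disk polynomials \cite{K}.
\end{enumerate}

\section{The Poisson kernel at a vertex}

By \eqref{eq:PL},
\begin{equation}\label{eq:PhiL}
 \Phi_{-s}(x,y)=\CL_{x,y}(f_s),\qquad f_s(\xi):=\sum_{n=0}^N(-s)^n\pi_nJ_n(\xi).
\end{equation}
The Chu--Vandermonde identity gives $J_n(1)=(-1)^n(c)_n/(b)_n$, and therefore
$$
 \Phi_{-s}(v,v)=f_s(1)=V(s).
$$
For $0\le k\le N$, a superscript $[k]$ will indicate that $(b,c,\l,N)$ is replaced by $(b+k,c+k,\l+2k,N-k)$.
We write $V_k:=V^{[k]}$. The first lemma expands $f_s$ at both ends of $[0,1]$. The expansion at $0$ is the one used
in \cite{X}. For negative $r$ it alternates in sign, and we shall rely on the expansion at $1$.

\begin{lem}\label{lem:exp}
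Let $A_k:=\binom Nk\frac{(\l)_{2k}}{(b)_k(\l+N)_k}$. For $|s|<1$,
$$
 f_s(\xi)=\sum_{k=0}^N(-1)^kt_k\xi^k=\sum_{k=0}^Nu_k(1-\xi)^k,
$$
where $t_k=A_ks^k\psi_k(-s)$, $u_k=A_ks^kV_k(s)$, and
$$
 \psi_k(r):=\sum_{n=0}^{N-k}\pi_n^{[k]}r^n=(1-r)\,{}_2F_1(1-N+k,\l+2k;\l+N+k;r).
$$
Moreover, $\psi_k(r)>0$ for $|r|<1$.
\end{lem}

\begin{proof}
From the definitions, for $n\ge k$,
\begin{equation}\label{eq:shift}
 \pi_n\,(-n)_k(n+\l-1)_k=k!\,(b)_kA_k\,\pi_{n-k}^{[k]} .
\end{equation}
Since $J_n^{(k)}=\frac{(-n)_k(n+\l-1)_k}{(b)_k}J_{n-k}^{[k]}$, it follows that $f_s^{(k)}=(-s)^kk!\,A_kf_s^{[k]}$.
Taylor's formula at $0$ and at $1$ gives the two expansions. The second expression for $\psi_k$ follows by comparing
coefficients. We have $\psi_N=1$, and for $k<N$ the ${}_2F_1$ is positive by Euler's integral.
\end{proof}

The next lemma is a comparison theorem of Sturm type. It shows that $u_0$ is the first of the $u_k$ to vanish as $s$ increases.

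\begin{lem}\label{lem:sturm}
Let $0<s_0\le1$. If $V>0$ on $[0,s_0)$, then $V_k>0$ on $[0,s_0)$ for $0\le k\le N$.
\end{lem}

\begin{proof}
Since $c+k\ge b+k$, it suffices by induction to treat $k=1$. Put
$$
 D=s\frac d{ds},\qquad S=\frac{1-s}{1+s},\qquad h=\frac{\l-1}2,\qquad p=\frac{c-b+1}2 .
$$
Then $h>-\frac12$, $p>0$, $h+p=c$ and $M=N+h>0$. Define
$$
 H(s):=cA_1\int_0^s w^{h}V_1(w)\,dw .
$$
We claim that, for $0<s<1$,
\begin{equation}\label{eq:key}
 \frac\l2\,cN(1-S^2)\,s^hV=S\,(D^2H-pM H)+\Big(\frac\l2S^2+N-p-\frac12\Big)DH .
\end{equation}
Both sides are continuous in $b$ and $c$, so we may assume $h\ne0$. Let
$$
 F:=s^h\,{}_3F_2(\l-1,c,-N;b,\l+N;s),\qquad G:=(h^2-D^2)F .
$$
Then $DF=hs^hV$. By \eqref{eq:shift} with $k=1$ we have $DG=h\,cA_1s^{h+1}V_1$. Since $G=O(s^{h+1})$ at $0$, this gives $G=hH$.
The hypergeometric equation for $F$ is
$$
 (D-h)(D-p)(D+M)F=s\,(D+h)(D+p)(D-M)F .
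$$
Separating odd and even powers of $D$, it reads
$$
 S\,\big(D^3+(hp-Mc)D\big)F=\big((c-M)D^2-hpM\big)F .
$$
With $D^2F=h^2F-G$, this becomes
\begin{equation}\label{eq:first}
 S\,(DG+cN\,DF)=hcNF-(N-p)G .
\end{equation}
Apply $D$ and use $DS=-(1-S^2)/2$ to obtain
$$
 -\frac{1-S^2}2(DG+cN\,DF)+S\,(D^2G+h^2cNF-cNG)=hcN\,DF-(N-p)DG .
$$
Now eliminate $h^2cNF$ by means of \eqref{eq:first}. Since $h(N-p)-cN=-pM$ and $h+\frac12=\frac\l2$, the result is
\eqref{eq:key} multiplied by $h$. This proves the claim.

We have $V_1(0)=1$. Suppose that $V_1$ has a least positive zero $s_1<s_0$. At $s_1$ we have $H>0$, $DH=0$, $D^2H\le0$ and
$0<S<1$. Then \eqref{eq:key} gives $V(s_1)<0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:nec}
For every $\k$, the polynomial $V$ has a least positive zero $s_N$, and $s_N\le b/c$. For $0\le s\le s_N$ all the
$u_k$ are nonnegative. The set of real $r$ with $\Phi_r\ge0$ is an interval $[r_*,1]$ with $-s_N\le r_*\le0$.
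\end{prop}

\begin{proof}
Let $s_0\le1$ be the largest number such that $V>0$ on $[0,s_0)$, and let $0\le s\le s_0$. Then $u_k\ge0$ by Lemma
\ref{lem:sturm}. If $y_{d+1}=l$, then $q_j(v,y)=(-l)_j/(-N)_j$, and so
$\CL_{v,y}\big((1-\xi)^k\big)=(l-N)_k/(-N)_k\ge0$. Hence $\Phi_{-s}(v,\cdot)\ge0$. Since $y_{d+1}-Nb/\l\in\CV_1^d$,
$$
 0\le\la\Phi_{-s}(v,\cdot),y_{d+1}\ra=N(b-cs)/\l .
$$
Thus $s_0\le b/c$. If $b<c$, then $s_0<1$ and so $V(s_0)=0$. If $b=c$, then $V=\psi_0$, so that $s_0=1$ and $V(1)=0$.
In both cases $s_N=s_0$.

For $0\le\rho<1$, Lemma \ref{lem:exp} gives $\Phi_\rho=\sum_kA_k\rho^k\psi_k(\rho)q_k>0$, and so $\Phi_1\ge0$.
Suppose that $\Phi_r\ge0$. Since $\la\Phi_r(x,\cdot),1\ra=1$, the number $r$ is an eigenvalue of a stochastic matrix, so $|r|\le1$.
Furthermore,
$$
 \Phi_{r\rho}(x,y)=\la\Phi_r(x,\cdot),\Phi_\rho(\cdot,y)\ra>0,\qquad 0\le\rho<1 .
$$
Hence the set in question, which is closed, is an interval $[r_*,1]$. Taking $x=y=v$ shows that $V>0$ on $[0,-r_*)$,
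so that $-r_*\le s_N$.
\end{proof}

For parameters that the disk polynomials do not cover, we shall need estimates of the $t_j$. Let
$$
 K_j:=\frac{(\l)_{2j}}{(\l(\l+1))^j},\qquad
 \ell_j(\tau):=\frac{N(N-1)\cdots(N-j+1)}{N^j}\,\frac{(b\tau)^j}{j!\,(b)_j}.
$$

\begin{lem}\label{lem:t}
Let $N\ge3$, $0<s\le1/32$ and $\tau:=t_1/t_0$. Then, for $0\le j\le N$,
$$
 \ell_j(\tau)\le\frac{t_j}{t_0}\le K_j\,\ell_j(\tau)\qquad\hbox{and}\qquad
 \frac{t_j}{t_0}\le\frac{(\l)_{2j}}{j!\,(b)_j}(2s)^j .
$$
\end{lem}

\begin{proof}
Let $\eta=4s/(1+s)^2\le1/8$. The quadratic transformation in \cite[Theorem 3.1.1]{AAR} gives
$$
 \psi_j(-s)=(1+s)^{1-\l-2j}\,{}_2F_1\big(\tfrac\l2+j,M;\l+N+j;\eta\big).
$$
By Euler's integral and $(\l)_{2j}=4^j(\frac\l2)_j(\frac{\l+1}2)_j$, we obtain
\begin{equation}\label{eq:tj}
 \frac{t_j}{t_0}=\binom Nj\frac{(\frac{\l+1}2)_j}{(b)_j}\,\eta^j\,\frac{m_j}{m_0},\qquad
 m_j:=\int_0^1w^{\l/2+j-1}g(w)\,dw,
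\end{equation}
where $g(w)=(1-w)^{M-1/2}(1-\eta w)^{-M}$. Since $M\ge N-\frac12\ge\frac52$ and $\eta\le\frac18$, the function
$$
 \varphi(w):=-\frac{g'(w)}{g(w)}=\frac{M-\frac12}{1-w}-\frac{M\eta}{1-\eta w}
$$
is increasing, and $\varphi(0)\ge N/2$. Integration by parts shows that $(\frac\l2+j)\,m_j/m_{j+1}$ is the mean of
$\varphi$ for the weight $w^{\l/2+j}g(w)$. This mean is at least $N/2$, and it increases with $j$ by Chebyshev's inequality.
Also, $m_{j+1}/m_j$ increases with $j$ by the Cauchy--Schwarz inequality. Hence
$$
 \frac{m_1}{m_0}\le\frac{m_{j+1}}{m_j}\le\frac{\l+2j}{\l}\,\frac{m_1}{m_0}
 \qquad\hbox{and}\qquad \frac{m_{j+1}}{m_j}\le\frac{\l+2j}{N}.
$$
Inserting these bounds in \eqref{eq:tj}, and using $b\tau=N\frac{\l+1}2\eta\,m_1/m_0$ and $\eta\le4s$, proves the lemma.
\end{proof}

\section{Positivity of the Poisson kernel}

We can now state the main result. Recall that $s_N$ is the least positive zero of \eqref{eq:V}.

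\begin{thm}\label{thm:main}
Let $\k\in(-1,\infty)^{d+1}$ and assume one of the following:
\begin{enumerate}
\item[(a)] $d=1$ or $N\le2$;
\item[(b)] at most one of $\k_1,\dots,\k_{d+1}$ is negative;
\item[(c)] $\l\ge50$.
\end{enumerate}
Then $\Phi_r\ge0$ if and only if $-s_N\le r\le1$. Furthermore,
\begin{equation}\label{eq:min}
 \min_{x,y\in\ZZ_N^{d+1}}\Phi_{-s}(x,y)=\Phi_{-s}(v,v)=V(s),\qquad 0\le s\le s_N .
\end{equation}
\end{thm}

By Proposition \ref{prop:nec}, only \eqref{eq:min} needs to be proved. Cases (a) and (b) rest on the following result.

\begin{prop}\label{prop:disk}
If $d=1$, or if at most one $\k_i$ is negative, then
$$
 \CL_{x,y}\big((1-\xi)^k\big)\ge0,\qquad 0\le k\le N,\quad x,y\in\ZZ_N^{d+1}.
$$
For $k\le2$ this holds for all $d$ and $\k$.
\end{prop}

\begin{proof}
For $k=1$ and $k=2$ the left hand side equals $\delta$ and $2\delta-(1-q_2)$, which are nonnegative by Lemma \ref{lem:q}.
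For general $k$ we may assume $k=N$, by \eqref{eq:sample}. Since $|x|=|y|=N$,
$$
 \prod_{i=1}^{d+1}R^{\k_i}_{x_i,y_i}(z)=\sum_{j=0}^N(-1)^j\CE_j(x,y)\,|z|^{2(N-j)}(1-|z|^2)^j .
$$
The integral of $|z|^{2(N-j)}(1-|z|^2)^j$ with respect to $\mu_{b-1}$ is $(N-j)!\,(b)_j/(b+1)_N$. On the other hand,
$\binom Njq_j=(N-j)!\,(b)_j\,\CE_j/N!$. Consequently,
\begin{equation}\label{eq:disk}
 \CL_{x,y}\big((1-\xi)^N\big)=\frac{(b+1)_N}{N!}\int\prod_{i=1}^{d+1}R^{\k_i}_{x_i,y_i}\,d\mu_{b-1}.
\end{equation}
Let $\a=\min\{\k_1,\dots,\k_d\}$, so that $\a\ge b-1$. By (D2), each of the first $d$ factors lies in $\mathcal C_\a$. So does their
product, trivially if $d=1$ and by (D3) otherwise, since then $\a\ge0$. By (D2) this product lies in $\mathcal C_{b-1}$.
The last factor also lies in $\mathcal C_{b-1}$, so the integral is nonnegative by (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
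Let $0<s\le s_N$, so that all $u_k\ge0$. In cases (a) and (b), Proposition \ref{prop:disk} gives
$$
 \Phi_{-s}(x,y)=\sum_{k=0}^Nu_k\,\CL_{x,y}\big((1-\xi)^k\big)\ge u_0=V(s).
$$

In case (c) we may now assume $b<1$ and $N\ge3$. Then $s\le b/c<1/49$ and Lemma \ref{lem:t} applies.
Each $K_j$ is nonincreasing in $\l$, and evaluation at $\l=50$ gives
$$
 K_2\le1.081,\qquad K_3\le1.26,\qquad K_4\le1.58 .
$$

We first show that $\tau\le\theta:=1+2b/3$. Since $u_k\ge0$, we have $f_s\ge0$ and $f_s^{(5)}\le0$ on $[0,1]$.
If $\tau>\theta$, then Taylor's formula at $0$, evaluated at $\xi=\theta/\tau$, and Lemma \ref{lem:t} give
\begin{equation}\label{eq:taylor}
 0\le1-\theta+K_2\,\ell_2(\theta)-\ell_3(\theta)+K_4\,\ell_4(\theta).
\end{equation}
With $\epsilon=1/N$ and $\ell_j=\ell_j(\theta)$, we have
\begin{gather*}
 \ell_2=(1-\epsilon)\frac{b\theta^2}{2(b+1)},\qquad
 \ell_3=(1-2\epsilon)\frac{b\theta}{3(b+2)}\,\ell_2\ge(1-2\epsilon)\frac b6\,\ell_2,\\
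 K_4\ell_4\le1.58\,\frac{b\theta}{4(b+3)}\,\ell_3\le\frac{\ell_3}6 .
\end{gather*}
Put $\omega=5b/36$. Since $K_2\ge3\omega$, we have $(1-\epsilon)(K_2-(1-2\epsilon)\omega)\le K_2-\omega$.
Also $\theta^2\le(1+b)(1+7b/18)$. Hence the right hand side of \eqref{eq:taylor} is at most
$$
 -\frac{2b}3+\frac b2\Big(1+\frac{7b}{18}\Big)\Big(1.081-\frac{5b}{36}\Big).
$$
The product of the two parentheses increases on $[0,1]$ and is less than $1.31$ at $b=1$. So this expression is negative, a contradiction.

Next, Lemmas \ref{lem:exp} and \ref{lem:q} give
$$
 \Phi_{-s}(x,y)-V(s)=\sum_{j=1}^N(-1)^{j-1}t_j(1-q_j)\ge t_1\delta\,(1-\Sigma),
$$
where
$$
 \Sigma:=\frac{2t_2}{t_1}+(b^{-2}-1)\frac{3t_3}{t_1}+\sum_{j=4}^Nb^{1-j}\frac{jt_j}{t_1}.
$$
By Lemma \ref{lem:t} and $\tau\le\theta$,
$$
 \frac{jt_j}{t_1}\le b^{j-1}B_j,\qquad B_j:=\frac{K_j\,\theta^{j-1}}{(j-1)!\,(b+1)_{j-1}} .
$$
For $0<b\le1$ we have $b\theta/(b+1)\le(1+9b)/12$ and $\theta^2/(b+2)\le25/27$. Therefore the first two terms of $\Sigma$ add up to at most
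$$
 1.081\,\frac{1+9b}{12}+0.584\,(1-b)<0.91 .
$$
Further, $\theta/(b+1)\le1$ and $\theta/(b+j)\le5/(3j+3)$ for $j\ge2$. It follows that $B_4<0.061$ and, for $j\ge4$,
$$
 \frac{B_{j+1}}{B_j}\le\frac{(50+2j)(51+2j)}{50\cdot51}\cdot\frac5{3j(j+1)}<\frac18 .
$$
Thus $\sum_{j\ge4}B_j<0.07$ and $\Sigma<1$. This proves \eqref{eq:min} in case (c).
\end{proof}

For $N=1$ we have $s_1=b/c$. If $\k=t(p_1,\dots,p_{d+1})$ with $p_i>0$, $\sum p_i=1$ and $t\to\infty$, then
$V(s)\to(1-s(1-p_{\min})/p_{\min})^N$. Since $s_N\le b/c$, it follows that $s_N\to p_{\min}/(1-p_{\min})$, the endpoint found in \cite{DG} for the
Krawtchouk polynomials. The theorem also gives the range that is valid for all $N$ at once.

\begin{cor}\label{cor:allN}
Assume that $d=1$, or that (b) or (c) holds. Then $\Phi_r\ge0$ for every $N$ if and only if $-s_\infty\le r\le1$.
Here $s_\infty=1$ if $b=c$. If $b<c$, then $s_\infty\in(0,1)$ is determined by the condition that $4s_\infty/(1-s_\infty)^2$ is the least
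positive zero of
$$
 Y(z):={}_2F_1\big(\tfrac\l2,\tfrac{\l+1}2;b;-z\big).
$$
\end{cor}

\begin{proof}
If $b=c$, then $s_N=1$ for all $N$. Let $b<c$ and $z=4s/(1-s)^2$. By Whipple's quadratic transformation
\cite[Section 3.1]{AAR}, the function $F$ in the proof of Lemma \ref{lem:sturm} equals
$(z/4)^h\,{}_3F_2(h,h+\frac12,b+N;b,\l+N;-z)$. Applying $D$ and using the beta integral, we get
$$
 V(s)=\frac{1+s}{(1-s)^\l}\,\frac{\Gamma(\l+N)}{\Gamma(b+N)\Gamma(c)}\int_0^1Y(zw)\,w^{b+N-1}(1-w)^{c-1}dw .
$$
This holds for small $s$, and by analytic continuation for $0\le s<1$; the case $h=0$ follows by continuity. Since $V(s_N)=0$ and $s_N<1$, the function $Y$ has a least
positive zero, and $s_\infty<s_N$. This zero is simple, because it is a regular point of the hypergeometric equation. As $N\to\infty$,
$V(s)\to(1+s)(1-s)^{-\l}Y(z)$, which is negative immediately to the right of $s_\infty$. Hence $s_N\to s_\infty$.
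\end{proof}

For example, if $d=2$ and $\k=0$, then $Y(z)=(1+z)^{-5/2}(1-z/2)$ and $s_\infty=2-\sqrt3$. If the smallest $\k_i$ is
$-\frac12$, then $Y(\tan^2\phi)=\cos^\l\phi\,\cos\l\phi$ and $s_\infty=\tan^2\frac\pi{4\l}$.

We now show that some hypothesis is needed in Theorem \ref{thm:main} for every pair $(d,N)$ not covered by (a).

\begin{thm}\label{thm:counter}
Let $d\ge2$, $N\ge3$ and $\k=(a-1)\one$. If $a>0$ is small enough, then $\Phi_r$ takes a negative value for some $r\in(-s_N,0)$.
\end{thm}

\begin{proof}
Here $b=a$, $c=da$ and $\l=(d+1)a$. As $a\to0$ we have $\pi_1\to-1$, while for $2\le n\le N$ the ratio $\pi_n/a$ has a finite nonzero limit
of sign $(-1)^n$. Since $(c)_n/(b)_n\to d$ for $n\ge1$, it follows that $V(s)\to1-ds$ and $s_N\to1/d$.

Take $x=(N-2)e_1+e_2+e_3$. Then $a^{\min(j,3)}\CE_j(x,x)$ has a finite limit for each $j$, and $a^3\CE_3(x,x)\to(N-2)^2$.
By \eqref{eq:closed},
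$$
 a^2\,\Phi_r(x,x)\to\g_3r^3+\cdots+\g_Nr^N\qquad\hbox{with }\g_3>0 .
$$
This limit is negative for all $r<0$ close enough to $0$. Fixing such an $r>-1/d$ completes the proof.
\end{proof}

As a concrete case, let $d=2$, $N=3$, $\k_i=-3/4$ and $x=(1,1,1)$. Then
$$
 V(s)=1-\tfrac{14}5s+\tfrac{108}{95}s^2-\tfrac{56}{285}s^3,\qquad
 \Phi_r(x,x)=1+\tfrac{165}{38}r^2+\tfrac{630}{19}r^3,
$$
so that $s_3>2/5$ but $\Phi_{-2/5}(x,x)<0$.

The parameters not covered by Theorem \ref{thm:main} all satisfy $b<1$ and $N\ge3$. For them the range $0\le r\le1$ can still be
enlarged, uniformly in $N$.

\begin{prop}\label{prop:all}
If $b\le1$ and $N\ge3$, then $\Phi_r\ge0$ for $-\dfrac b{10(\l+1)^2}\le r\le1$.
\end{prop}

\begin{proof}
Let $0<s\le b/(10(\l+1)^2)$. Then $s\le1/80$, since $b\le\l/2$. For $j\ge1$ we have $(\l)_{2j}\le(\l+1)^{2j}(2j-1)!$ and $(b)_j\ge b\,(j-1)!$.
By Lemmas \ref{lem:q} and \ref{lem:t},
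$$
 \frac{t_jq_j}{t_0}\le\binom{2j-1}j\Big(\frac{2s(\l+1)^2}b\Big)^j\le\frac{4^{j-1}}{5^j}.
$$
The sum of these bounds over $j\ge1$ is $1$, so $\Phi_{-s}\ge t_0-\sum_{j\ge1}t_jq_j\ge0$.
\end{proof}

We do not know whether \eqref{eq:main} holds whenever all $\k_i\ge-\frac12$.

\section{Positive multipliers for the Hahn polynomials}

In this section $r^n$ is replaced by a general real sequence $\rho_n$. Let $d=1$, so that $c=\k_1+1$ and $b=\k_2+1$, and put
$$
 R_n(t):={}_2F_1(-n,n+\l-1;c;t)=\frac{P_n^{(\k_1,\k_2)}(1-2t)}{P_n^{(\k_1,\k_2)}(1)} .
$$
By a theorem of Gasper \cite{G72}, if $\k_1\ge\k_2\ge-\frac12$, the sequences with $\rho_0=1$ that define positive operators on Jacobi
series are exactly those of the form
\begin{equation}\label{eq:mix}
 \rho_n=\int_0^1R_n(t)\,d\mu(t),\qquad \mu\hbox{ a probability measure}.
\end{equation}

\begin{thm}\label{thm:P2}
Let $d=1$, $\k_1\ge\k_2\ge0$ and $\rho_0=1$. Then $\sum_{n=0}^N\rho_n\sP_n(x,y)\ge0$ for all $N$ and all $x,y\in\ZZ_N^2$
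if and only if \eqref{eq:mix} holds. If $-1<\k_1=\k_2<0$, then \eqref{eq:mix} is not sufficient.
\end{thm}

\begin{proof}
Let $\sQ_n(x):={}_3F_2(-n,n+\l-1,-x_1;c,-N;1)$ be the Hahn polynomial. If the kernel is nonnegative, then its values at $x=v$
form a probability density for \eqref{eq:ip}, under which $\sQ_n$ has mean $\rho_n\sQ_n(v)=\rho_n$. As $N\to\infty$, the difference
$\sQ_n(y)-R_n(y_1/N)$ tends to $0$ uniformly in $y$. Helly's theorem then gives \eqref{eq:mix}.

For the converse it suffices to take $\rho_n=R_n(t)$ with $0\le t\le1$. Let
$$
 \Theta:=(1-z_1w_1)(1-z_2w_2)+t\,(z_1-z_2)(w_1-w_2),
$$
and write $(1-z_1w_1)^{b-c}\,\Theta^{-b}=\sum_{|x|=|y|}g_{x,y}\,z^xw^y$. By the binomial theorem this function equals
$$
 \sum_{k\ge0}\frac{(b)_k(-t)^k}{k!}\,\frac{(z_1-z_2)^k(w_1-w_2)^k}{(1-z_1w_1)^{c+k}(1-z_2w_2)^{b+k}} .
$$
Hence, with $\Delta f(x):=f(x+e_1)-f(x+e_2)$,
$$
 \sum_{x,y\in\ZZ_N^2}g_{x,y}\sQ_n(x)\sQ_m(y)=\sum_{k=0}^N\frac{(b)_k(-t)^k}{k!}
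 \sum_{x\in\ZZ_{N-k}^2}\sH_{\k+k\one,N-k}(x)\,\Delta^k\sQ_n(x)\,\Delta^k\sQ_m(x).
$$
We have $\Delta^k\sQ_n=\frac{(-n)_k(n+\l-1)_k}{(c)_k(-N)_k}\sQ^{[k]}_{n-k}$, and
$$
 h_n:=\sum_{x\in\ZZ_N^2}\sH_{\k,N}(x)\sQ_n(x)^2=\frac{(n+\l-1)_{N+1}(b)_n\,n!\,(N-n)!}{(2n+\l-1)(c)_n\,N!^2};
$$
see \cite[Section 9.5]{KLS}. So the inner sum is $\delta_{n,m}h_n(-1)^k(-n)_k(n+\l-1)_k/((b)_k(c)_k)$, and the whole sum is
$\delta_{n,m}h_nR_n(t)$. This shows that
\begin{equation}\label{eq:gxy}
 g_{x,y}=\frac{N!}{(\l)_N}\,\sH_{\k,N}(x)\sH_{\k,N}(y)\sum_{n=0}^NR_n(t)\sP_n(x,y).
\end{equation}

Since $c\ge b$, it remains to see that $\Theta^{-b}$ has nonnegative coefficients for $b\ge1$. This is a form of an inequality of
Koornwinder for integrals of Laguerre polynomials \cite{K} (see also \cite{AIK}), and we include a short proof. Let $U$ be a plane
rotation with $U_{12}^2=t$ and let $X=\operatorname{diag}(z)\,U\operatorname{diag}(w)\,U^{T}$. Then $\Theta=\det(I-X)$ and
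$\det X=z_1z_2w_1w_2$. In terms of the Gegenbauer polynomials,
$$
 \Theta^{-b}=\sum_{n\ge0}(\det X)^{n/2}\,C_n^b\Big(\frac{\operatorname{tr}X}{2\sqrt{\det X}}\Big).
$$
For $b=1$ the $n$th term is the trace of the $n$th symmetric power of $X$. Its coefficients are the squares of the entries of the
$n$th symmetric power of $U$ in the orthonormal monomial basis. For $b>1$, the polynomial $C_n^b$ is a nonnegative combination of the
$C^1_{n-2j}$ \cite[Section 7.1]{AAR}, and the claim follows.

Finally, \eqref{eq:gxy} holds for all $b,c>0$. If $b=c<1$ and $t=\frac12$, then $g_{x,x}=b(b-1)/2<0$ for $x=(1,1)$.
\end{proof}

Thus, for $\k_1\ge\k_2\ge0$, every positive summability method for Jacobi series is positive for the Hahn series of every order $N$.
This applies, for instance, to the $(C,\k_1+\k_2+2)$ means, whose positivity for Jacobi series was proved in \cite{G77}.

The theorem does not carry over to $d=2$ and $\k=0$. The sequence $\rho_n={}_2F_1(-n,n+2;2;t)$, $0\le t\le1$, consists of the eigenvalues of a
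spherical mean on the complex projective plane, so it defines a positive operator on the Jacobi expansions on the triangle. For $N=3$ and
$x=(1,1,1)$, however, \eqref{eq:closed} gives $\sP_n(x,x)=1,0,\frac{15}7,\frac{48}7$ for $n=0,1,2,3$. Hence
$$
 \sum_{n=0}^3\rho_n\sP_n(x,x)=10(1-t)(1-2t)(1-3t),
$$
which is negative for $\frac13<t<\frac12$.

\end{document}
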